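\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,authoryear]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\sd}{\,\circledS\,}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Diff}{\operatorname{Diff}}
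\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Affine Lie-Poisson Reduction, arbitrary cocycles, and complex fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which Lie-Poisson brackets with cocycles come from a canonical Hamiltonian structure. Whenever such a bracket is a Poisson quotient of an exact symplectic manifold, it is obtained by the affine Lie-Poisson reduction of Gay-Balmaz and Ratiu. For complex fluids, compressible or not, with any compact container, order parameter group, and advected quantities, we prove that this happens for every cocycle, with exactly two exceptions: a nonzero Kac-Moody level on a circle, and unequal levels on the boundary circles of a surface.
\end{abstract}

\section{Introduction}\label{intro}

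Many non-dissipative continuum models are governed by equations of the form
\begin{equation}\label{ALP}
\frac{\partial\mu}{\partial t}=-\ad^*_{\frac{\delta h}{\delta\mu}}\mu+\Sigma\left(\frac{\delta h}{\delta\mu},\cdot\right),
\end{equation}
where $\mu$ lies in the dual of a Lie algebra and $\Sigma$ is a two-cocycle. They are Hamiltonian for the \textit{affine Lie-Poisson bracket}
\begin{equation}\label{bracket}
\{f,h\}_\Sigma(\mu)=\Pi_\mu\left(\frac{\delta f}{\delta\mu},\frac{\delta h}{\delta\mu}\right),\qquad \Pi_\mu(\xi,\eta):=\langle\mu,[\xi,\eta]\rangle-\Sigma(\xi,\eta).
\end{equation}
Such structures were found for superfluids, Yang-Mills magnetohydrodynamics, and liquid crystals in \cite{HoKu1987}, \cite{HoKu1988}, and \cite{Ho2002}. The group behind these \textit{complex fluids} is
\begin{equation}\label{fluidgroup}
S=\big(\Diff(\D)\sd\F(\D,\Or)\big)\sd V,
\end{equation}
where $\D$ is the container, $\Or$ is the order parameter group, and $V^*$ is the space of advected quantities. For incompressible flow, $\Diff(\D)$ is replaced by $\Diff_\vol(\D)$.

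When $\Sigma=0$, the bracket is the reduction of the canonical bracket on the cotangent bundle of the group. \cite{GBRa2008} discovered that a cocycle can be produced from the same canonical bracket by adding an affine term to the group action. Their theorem, recalled below, starts from the affine term and places two hypotheses on it. For the groups \eqref{fluidgroup} they verify these hypotheses for one family of cocycles, those that come from a group one-cocycle with values in $V^*$. If the canonical form is given up for a magnetic one, then every cocycle can be reached; see \cite{MaMiOrPeRa2007}, and \cite{OrRa2006} for the case without a momentum map. Affine symplectic lifts of finite dimensional actions are classified in \cite{MaPa2018}. These works do not decide which of the brackets \eqref{bracket} of continuum mechanics are reductions of a canonical one.

We answer this question. Theorem \ref{main} is a converse of the affine reduction theorem. If \eqref{bracket} is a Poisson quotient of \textit{any} exact symplectic manifold, by \textit{any} regular Lie group, then it is obtained by affine reduction on the simply connected group, and both hypotheses hold there. Theorem \ref{fluid} then settles the case of complex fluids. In dimension at least three, \textit{every} cocycle is obtained in this way. For compressible flow no covering group is needed and the affine term is explicit. In lower dimensions there are brackets with no canonical origin at all, and we characterize them. They exist precisely when the Lie algebra of $\Or$ contains $\mathfrak{su}(2)$ and $\D$ is a circle or a surface with disconnected boundary.

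The period and flux invariants used here are those of \cite{Ne2002}, who also relates them to the exactness of invariant two-forms. Most of our work consists in controlling all cocycles of the fluid Lie algebras. For closed manifolds, the cocycles on vector fields are known from Gelfand-Fuks theory (\cite{Fu1986}, \cite{BiNe2008}), and those on exact divergence free fields were determined by \cite{JaRyVi2024}. We need to allow a boundary and an arbitrary group $\Or$, so we give complete proofs. Their scheme, which is to localize a cocycle and then study it on polynomial fields, is that of \cite{JaVi2016} and \cite{JaRyVi2024}.

\paragraph{Conventions.} We use the calculus of \cite{KrMi1997}. All Lie groups are regular, $\g^*$ is the space of bounded linear forms on $\g$, and cocycles are bounded. On Fr\'echet spaces, bounded means continuous. We write $G_0$ for the identity component of $G$ and $\widetilde G$ for the universal cover of $G_0$. The left and right invariant extensions of $\xi\in\g$ are $\xi^L$ and $\xi^R$. The right Maurer-Cartan form $\theta$ satisfies $\dd\theta(X,Y)=[\theta X,\theta Y]$. A two-cocycle $\Sigma$ defines the closed right invariant form
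\[
\Sigma^R(X,Y):=\Sigma(\theta X,\theta Y).
\]
Right translation identifies $T^*G$ with $G\times\g^*$, one-forms on $G$ with maps $G\to\g^*$, and $\Omega_{\rm can}$ with $-\dd\langle\mu,\theta\rangle$.

\paragraph{Affine Lie-Poisson reduction.} A one-form $\alpha$ on $G$ defines a right action on $T^*G$ and an invariant map to $\g^*$,
\begin{equation}\label{action}
\Psi_g(f,\mu)=\big(fg,\mu-\alpha(f)+\alpha(fg)\big),\qquad p_\alpha(f,\mu)=\mu-\alpha(f).
\end{equation}
The following is Theorem 2.2 of \cite{GBRa2008}. We omit their normalization $\alpha(e)=0$, which only moves the origin of $\g^*$.

\begin{theorem}\label{GBR}
Let $\alpha$ be a one-form on $G$.
\begin{itemize}
\item[\bf i] Assume that $\dd\alpha$ is right invariant, say $\dd\alpha=-\Sigma^R$. Then $\Psi$ preserves $\Omega_{\rm can}$ and $p_\alpha$ identifies $(T^*G)/G$ with $(\g^*,\{\,,\}_\Sigma)$.
\item[\bf ii] Assume also that $G$ is connected and that there is $\sigma:G\to\g^*$ with
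\begin{equation}\label{sigma}
\sigma(e)=0,\qquad \dd\langle\sigma,\xi\rangle=\ii_{\xi^L}\Sigma^R\quad\text{for all }\xi\in\g.
\end{equation}
Then $\mathbf J(f,\mu)=\Ad^*_fp_\alpha(f,\mu)+\sigma(f)$ is a momentum map, and $p_\alpha$ identifies the reduced space at $\mu$ with the orbit $\{\Ad_g^*\mu+\sigma(g)\mid g\in G\}$, whose symplectic form is induced by $\Pi$.
\end{itemize}
\end{theorem}

The proof is valid in our setting. In the variables $(f,\lambda)$, where $\lambda=p_\alpha(f,\mu)$, the action is right translation of $f$. Writing tangent vectors as $(\theta\dot f,\dot\lambda)$, we have
\[
\Omega_{\rm can}\big((\xi,\nu),(\eta,\nu')\big)=\langle\nu',\xi\rangle-\langle\nu,\eta\rangle-\Pi_\lambda(\xi,\eta).
\]
The Hamiltonian vector field of $h(\lambda)$ is thus $(\xi,-\Pi_\lambda(\xi,\cdot))$ with $\xi=\delta h/\delta\lambda$, and that of $\langle\mathbf J,\xi\rangle$ is $(\Ad_f\xi,0)$. Each level set of $\mathbf J$ is a graph over $G$. Its tangent vectors are the $(\xi,-\Pi_\lambda(\xi,\cdot))$, and $\Omega_{\rm can}$ takes the value $\Pi_\lambda(\xi,\eta)$ on them. In infinite dimensions, item {\bf ii} means that $p_\alpha$ induces a bijection and pulls the orbit form back to the restriction of $\Omega_{\rm can}$. We make no claim about charts on the orbit.

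\section{The Range of Affine Lie-Poisson Reduction}\label{range}

In this section we start from the bracket instead of the action. We first say what it means for a bracket to be the reduction of a canonical structure, without prescribing the phase space or the symmetry group.

\begin{definition}\label{origin}
A cocycle $\Sigma$ on $\g$ is \textit{of canonical origin} if there are a weak symplectic manifold $(M,\Omega=-\dd\Theta)$ and a principal bundle $p:M\to\g^*$, whose structure group preserves $\Omega$, such that $p$ is a Poisson map for $\{\,,\}_\Sigma$. The last condition means that the functions $\langle p,\xi\rangle$ have Hamiltonian vector fields $X_\xi$, with $X_\xi(m)$ smooth in $(\xi,m)$, and that $\Omega(X_\xi,X_\eta)=\Pi_p(\xi,\eta)$.
\end{definition}

The second hypothesis of Theorem \ref{GBR} is handled by the following standard lemma.

\begin{lemma}\label{flux}
On $\widetilde G$ there is a unique solution $\sigma$ of \eqref{sigma}, and $\mu\cdot g:=\Ad^*_g\mu+\sigma(g)$ is a right action. If $\g^*$ has no nonzero $\g$-invariant element, then $\sigma$ descends to $G_0$.
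\end{lemma}

\begin{proof}
Define a $\g^*$-valued one-form $\tau$ by $\langle\tau,\xi\rangle=\ii_{\xi^L}\Sigma^R=\Sigma(\Ad_g\xi,\theta)$. It is closed, since $\Sigma^R$ is closed and $\xi^L$ generates right translations. So $\tau=\dd\sigma$ on $\widetilde G$. From $R_h^*\tau=\Ad_h^*\tau$ we get $\sigma(gh)=\Ad_h^*\sigma(g)+\sigma(h)$. An element $z$ of the kernel of $\widetilde G\to G_0$ is central, so
\[
\Ad_g^*\sigma(z)+\sigma(g)=\sigma(zg)=\sigma(gz)=\sigma(g)+\sigma(z).
\]
Hence $\sigma(z)$ is invariant, and $\sigma$ descends if every $\sigma(z)$ vanishes.
\end{proof}

Integration of $\Sigma^R$ over smooth spheres defines the \textit{period homomorphism} $\per_\Sigma:\pi_2(G)\to\R$. It vanishes for coboundaries and is natural under homomorphisms of Lie groups.

\begin{theorem}\label{main}
For a two-cocycle $\Sigma$ on the Lie algebra of $G$, the following are equivalent.
\begin{itemize}
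\item[\bf i] $\Sigma$ is of canonical origin.
\item[\bf ii] $\Sigma^R$ is exact on $\widetilde G$.
\item[\bf iii] There is an affine action \eqref{action} of $\widetilde G$ on $(T^*\widetilde G,\Omega_{\rm can})$ which satisfies both hypotheses of Theorem \ref{GBR} and has reduced bracket $\{\,,\}_\Sigma$.
\end{itemize}
These conditions imply the next one, and are equivalent to it if $\widetilde G$ is smoothly paracompact.
\begin{itemize}
\item[\bf iv] $\per_\Sigma=0$.
\end{itemize}
If {\bf iv} holds, $G_0$ is smoothly paracompact, and $\g^*$ has no nonzero invariant element, then $\Sigma^R$ is exact on $G$ itself.
\end{theorem}

\begin{proof}
Lemma \ref{flux} and Theorem \ref{GBR} give {\bf ii}$\Rightarrow${\bf iii}$\Rightarrow${\bf i}.

To prove {\bf i}$\Rightarrow${\bf ii} we lift an affine orbit to $M$. The idea is the one that turns a complete Poisson map into a groupoid action; see \cite{MiWe1988}. Put $\lambda(g):=0\cdot g^{-1}$ for $g\in\widetilde G$. Then
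\[
\dd\lambda(\xi^R)=-\Pi_\lambda(\xi,\cdot),\qquad \dd p(X_\xi)=-\Pi_p(\xi,\cdot).
\]
The vector fields $(\xi^R,X_\xi)$ are therefore tangent to the principal bundle
\[
\lambda^*M=\{(g,m)\mid p(m)=\lambda(g)\}\longrightarrow\widetilde G.
\]
They are invariant under the structure group, because $\Omega$ and $p$ are, so they define a principal connection. It is flat, since $[\xi^R,\eta^R]=-[\xi,\eta]^R$ and $[X_\xi,X_\eta]=-X_{[\xi,\eta]}$. A flat principal connection with regular structure group over a simply connected base has a horizontal section (\cite{KrMi1997}, \S39). We obtain a smooth map $s:\widetilde G\to M$ with $p\circ s=\lambda$ and $Ts(\xi^R)=X_\xi\circ s$. Now
\begin{align*}
s^*\Omega(\xi^R,\eta^R)&=\Pi_\lambda(\xi,\eta),\\
\dd\langle\lambda,\theta\rangle(\xi^R,\eta^R)&=-2\Pi_\lambda(\xi,\eta)+\langle\lambda,[\xi,\eta]\rangle=\Sigma(\xi,\eta)-\Pi_\lambda(\xi,\eta).
\end{align*}
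Thus $\alpha:=s^*\Theta-\langle\lambda,\theta\rangle$ satisfies $\dd\alpha=-\Sigma^R$.

Stokes' theorem gives {\bf ii}$\Rightarrow${\bf iv}. The converse follows from $H_2(\widetilde G;\mathbb Z)=\pi_2(G)$ and the de Rham theorem for smoothly paracompact manifolds (\cite{KrMi1997}, Theorem 34.7).

For the last assertion, Hopf's theorem identifies the quotient of $H_2(G_0;\mathbb Z)$ by the spherical classes with $H_2(\pi_1G_0)=\Lambda^2\pi_1G_0$. So $H_2(G_0;\mathbb Z)$ is generated by spheres and by tori $(r,t)\mapsto a(r)b(t)$, where $a,b$ are smooth loops. By Lemma \ref{flux}, $\sigma$ is defined on $G_0$. On such a torus, right invariance gives
\[
\Sigma^R(\partial_t,\partial_r)=\partial_r\big\langle\sigma(a(r)),\theta\dot b(t)\big\rangle,
\]
which integrates to zero. Hence $\Sigma^R$ is exact on $G_0$, and on the other components by right translation.
\end{proof}

Two primitives of $-\Sigma^R$ differ by a closed form. Fiber translation by this form is a canonical transformation that conjugates the two actions, so the affine realization is essentially unique.

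\begin{remark}
The obstruction is due to the requirement that $\g^*$ be the whole quotient. On a convex chart $U\subset G$ the form $\Sigma^R$ is exact, so there is always a Poisson map from the canonical $T^*U$ onto $\g^*$. Single leaves are not obstructed either, by the Wess-Zumino device of passing to paths. Indeed, the group $PG$ of smooth paths starting at $e$ is diffeomorphic to a vector space (\cite{KrMi1997}, \S38). Theorem \ref{GBR} thus applies to $PG$ and to the pull back of $\Sigma$ by evaluation at time one. The reduced space at the pull back of $\mu$ is the orbit $\mu\cdot\widetilde G$.
\end{remark}

\section{Arbitrary Cocycles on Semidirect Products}\label{semi}

We now show that the advected quantities never obstruct the reduction. Let $\rho$ be a smooth right representation of $G$ on a convenient vector space $V$, and let $S=G\sd V$, with product $(g_1,v_1)(g_2,v_2)=(g_1g_2,v_2+\rho_{g_2}v_1)$. A two-cocycle on $\s=\g\sd V$ can be written uniquely as
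\begin{equation}\label{split}
\Sigma\big((\xi,v),(\eta,w)\big)=\Sigma_0(\xi,\eta)+\big(\langle\ell(\eta),v\rangle-\langle\ell(\xi),w\rangle\big)+b(v,w).
\end{equation}
Call the three terms $\Sigma_0,\Sigma_1,\Sigma_2$. The maps $(g,v)\mapsto(g,tv)$, $t\neq0$, are automorphisms and multiply $\Sigma_k$ by $t^k$, so each $\Sigma_k$ is a cocycle. Equivalently, $\Sigma_0$ is a cocycle on $\g$, the map $\ell:\g\to V^*$ is a Lie algebra one-cocycle, and $b$ is a $\g$-invariant skew form. We write $\ell^T:V\to\g^*$ for the transpose of $\ell$.

\begin{theorem}\label{semidirect}
Let $\Sigma$ be the cocycle \eqref{split}.
\begin{itemize}
\item[\bf i] If $\dd\alpha_0=-\Sigma_0^R$ on $G$, then the one-form
\begin{equation}\label{alpha}
\alpha(g,v)=\Big(\alpha_0(g)-\ell^T(\rho_{g^{-1}}v),\ -\tfrac12b(\rho_{g^{-1}}v,\cdot)\Big)\in\g^*\times V^*
\end{equation}
satisfies $\dd\alpha=-\Sigma^R$ on $S$. Its affine action is symplectic on $(T^*S,\Omega_{\rm can})$, and Hamilton's equations for $h\circ p_\alpha$ reduce to \eqref{ALP}.
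\item[\bf ii] $\Sigma$ is of canonical origin if and only if $\Sigma_0$ is.
\end{itemize}
\end{theorem}

\begin{proof}
On $S$ we have $\theta(\dot g,\dot v)=(\theta\dot g,\rho_{g^{-1}}\dot v)$. The vector field $Z(g,v)=(0,v)$ satisfies $\Lie_Z\Sigma_k^R=k\Sigma_k^R$. Since $\Sigma^R_k$ is closed,
\[
\Sigma_1^R+\Sigma_2^R=\dd\big(\ii_Z\Sigma_1^R+\tfrac12\ii_Z\Sigma_2^R\big).
\]
Inserting $\theta Z=(0,\rho_{g^{-1}}v)$ gives \eqref{alpha}, and Theorem \ref{GBR} gives the rest of {\bf i}. For {\bf ii} use Theorem \ref{main}. A primitive on $\widetilde G$ extends to $\widetilde S=\widetilde G\sd V$ by {\bf i}, and a primitive on $\widetilde S$ restricts to $\widetilde G$.
\end{proof}

The semidirect product theory of \cite{GBRa2008} is the case $\Sigma_0=0$, $b=0$, $\ell=T_ec$, where $c:G\to V^*$ is a group cocycle. Their one-form is then $\alpha+\dd\langle c(g),v\rangle$. Formula \eqref{alpha} does not need $c$ to exist.

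\section{Cocycles of Complex Fluids}\label{cocycles}

It remains to understand $\Sigma_0$. Let $\D$ be a compact connected oriented manifold of dimension $n\geq1$, possibly with boundary, with a volume form $\vol$. Let $\Or$ be any finite dimensional Lie group, with Lie algebra $\fo$. Denote by $\X$ the vector fields tangent to $\partial\D$, and by $\X_\vol$ the divergence free ones. In this section $\g=\X\sd\F(\D,\fo)$. After the substitution $u\mapsto-u$, its bracket is
\[
[(u,\nu),(v,\zeta)]=\big([u,v],[\nu,\zeta]+\dd\zeta(u)-\dd\nu(v)\big),
\]
with the usual bracket of vector fields. A one-cocycle is a linear map $c$ into a module such that $c([\xi,\eta])=\xi\cdot c(\eta)-\eta\cdot c(\xi)$. Its kernel is a subalgebra, and $c$ is equivariant under this subalgebra. A two-cocycle $\Sigma$ gives the one-cocycle $c(\xi)=\Sigma(\xi,\cdot)$ for the action $\langle\xi\cdot m,\eta\rangle=-\langle m,[\xi,\eta]\rangle$.

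\paragraph{Localization.} A \textit{box} is a chart in which $\vol$ is the standard volume up to sign and whose image is a product of intervals containing the origin. For an \textit{interior box} all the intervals are open. For a \textit{boundary box} the last one is $[0,r)$, and its coordinate is called $x$. Coordinates other than $x$ are called \textit{tangential}. Boxes form a basis of the topology of $\D$.

Let $\fa$ be $\g$ or, if $n\ge2$, $\X_\vol$, and let $\fa(U)$ be the corresponding algebra of fields on a box $U$. For each compact $Q\subset U$ there is a continuous linear \textit{cutoff} $\xi\mapsto\hat\xi$ from $\fa(U)$ to $\fa$, such that $\hat\xi$ is supported in $U$ and equals $\xi$ near $Q$. For $\g$, multiply by a bump function. For $\X_\vol$, write $\ii_u\vol=\dd\vartheta$ using the radial homotopy formula and multiply $\vartheta$ by a bump function. The pull back of $\vartheta$ to $\{x=0\}$ vanishes, so $\hat u$ is tangent to the boundary. Approximating $\xi$, or $\vartheta$, by polynomials with the same boundary condition shows that polynomial fields are dense in $\fa(U)$.

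\begin{lemma}\label{local}
Let $\M$ be a sheaf of distributional sections of a vector bundle, with the weak topology, on which local sections of $\fa$ act by bidifferential operators. Assume that on no box $U$ does $\M(U)$ have a nonzero $\fa(U)$-invariant element. Then a continuous one-cocycle $c:\fa\to\M(\D)$ induces continuous cocycles $c_U:\fa(U)\to\M(U)$, with $c_U(\xi|_U)=c(\xi)|_U$. If every $c_U$ is a coboundary, so is $c$.
\end{lemma}

\begin{proof}
Let $\xi$ vanish on a box $W$ and let $\eta$ be supported in $W$. On $W$ we have $\eta\cdot c(\xi)=\xi\cdot c(\eta)=0$. Using cutoffs, we see that $c(\xi)|_W$ is invariant, hence zero. We may therefore define $c_U(\xi)$ near $Q$ to be $c(\hat\xi)$. If $c_U(\xi)=\xi\cdot m_U$, then $m_U-m_{U'}$ is invariant on each box in $U\cap U'$. So the $m_U$ glue to a global primitive.
\end{proof}

Let $y_1,\dots,y_m$ be some of the tangential coordinates, and put $\partial_i=\partial/\partial y_i$. In the bundles below, $\partial_i$ acts by differentiating coefficients. Since $\partial_ic_U(\partial_j)=\partial_jc_U(\partial_i)$, the Poincar\'e lemma for distributions, with the other coordinates as parameters, gives a distributional section $m_0$ such that
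\begin{equation}\label{poincare}
c_U(\partial_i)=\partial_im_0,\qquad i=1,\dots,m.
\end{equation}

\begin{lemma}\label{weight}
Let $c:\fa(U)\to\N$ be a one-cocycle with $c(\partial_i)=0$, and let $E\in\fa(U)$ satisfy $[\partial_i,E]=\partial_i$, for $i\le m$. Assume that the joint kernel $\N_0$ of the $\partial_i$ in $\N$ is spanned by eigenvectors of $E$ with eigenvalues at least $w_0>0$. After subtraction of the coboundary of an element of $\N_0$, the cocycle vanishes on every $\xi$ that is polynomial in $y$ and satisfies $[E,\xi]=w\xi$ with $w<w_0$.
\end{lemma}

\begin{proof}
Since $\partial_i\cdot c(E)=c(\partial_i)=0$, we have $c(E)\in\N_0=E\cdot\N_0$. So we may assume that $c(E)=0$, and then $c$ commutes with $E$ and the $\partial_i$. By induction on the degree in $y$, we have $\partial_i\cdot c(\xi)=c([\partial_i,\xi])=0$. Thus $c(\xi)$ lies in $\N_0$ and has eigenvalue $w<w_0$, so it is zero.
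\end{proof}

We call $w$ the \textit{weight} of $\xi$. We shall use the classical fact that, for $m\ge2$, the algebra $W_m$ of polynomial vector fields on $\R^m$ is generated by the fields of degree at most two. Indeed, for $i\ne j$, repeated brackets with $y_i^2\partial_i$ produce $y_i^a\partial_j$ and $y_i^ay_j\partial_j$. Then $[y_i^a\partial_j,y_j\partial_i]$ produces $y_i^a\partial_i$. Brackets with the $y_k^ay_j\partial_j$ produce $P\partial_i$ for all monomials $P$ free of $y_i$, and $[P\partial_i,y_i^{a+1}\partial_i]=(a+1)y_i^aP\partial_i$.

\paragraph{Compressible flow.} Here two tangential directions are enough to remove every cocycle.

\begin{proposition}\label{compressible}
If $\D$ is not an interval, then $\g^*$ has no nonzero invariant element. If $n\ge3$, or if $n=2$ and $\partial\D=\emptyset$, then every two-cocycle on $\g$ is a coboundary.
\end{proposition}

\begin{proof}
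On a box, $\g(U)$ is a free module over the smooth functions. A frame consists of the tangential coordinate fields, a basis of $\fo$, and, on a boundary box, $x\partial_x$. Let $\M(U)$ be the dual of the compactly supported sections. Choose $m\ge1$ tangential coordinates, which is possible unless $\D$ is an interval, and put $E=\sum y_i\partial_i$. For a frame element $e$ and a test function $f$,
\[
[E,fe]=\sum_i[\partial_i,y_ife]-(m+\epsilon)fe,
\]
where $\epsilon=1$ if $e$ is one of $\partial_1,\dots,\partial_m$ and $\epsilon=0$ otherwise. So $E$ is diagonalizable on the joint kernel of the $\partial_i$ in $\M(U)$, with eigenvalues among $m$ and $m+1$. This proves the first assertion and shows that Lemma \ref{local} applies.

For the second assertion we can take $m=2$ in every box. By \eqref{poincare} and Lemma \ref{weight}, we may assume that $c_U$ vanishes on all elements that are polynomial in $y_1,y_2$ and have weight at most one. Its kernel then contains $W_2$. It also contains $f\partial_1$ and $y_1Z$, where the function $f$ and the section $Z$ are independent of $y_1,y_2$, and $Z$ has no $\partial_1,\partial_2$ components. For $X\in W_2$ and a polynomial $P(y_1,y_2)$,
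\[
[f\partial_1,X]=f[\partial_1,X],\qquad [P\partial_1,y_1Z]=PZ.
\]
The span of these elements contains all polynomial fields. By density, $c_U=0$.
\end{proof}

\paragraph{Incompressible flow.} Now there are nontrivial cocycles. A closed two-form $\beta$ on $\D$ defines the cocycle of \cite{Li1974},
\[
\Lambda_\beta(u,v)=\int_\D\beta(u,v)\,\vol.
\]
The \textit{flux} $u\mapsto[\ii_u\vol]\in H^{n-1}(\D,\partial\D)$ vanishes on brackets, since $\ii_{[u,v]}\vol=\dd\ii_u\ii_v\vol$. So any skew form in the fluxes is a cocycle as well. For $\partial\D=\emptyset$, the next result is essentially the theorem of \cite{JaRyVi2024}.

\begin{proposition}\label{incompressible}
If $n\ge3$, every two-cocycle $\Sigma$ on $\X_\vol$ is the sum of some $\Lambda_\beta$, a skew form in the fluxes, and a coboundary.
\end{proposition}

\begin{proof}
A \textit{test form} is a compactly supported form whose pull back to $\partial\D$ vanishes. Let $\mathcal C^k(U)$ be the dual of the test forms of degree $n-k$ on $U$. The operators $\dd$ and $\Lie_u$ extend from smooth forms to these currents by transposition. Let $\M$ be the sheaf of closed elements of $\mathcal C^2$. A test form $\vartheta$ of degree $n-2$ defines $v_\vartheta\in\X_\vol$ by $\ii_{v_\vartheta}\vol=\dd\vartheta$, and
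\[
\langle c(u),\vartheta\rangle:=\Sigma(u,v_\vartheta)
\]
is a continuous one-cocycle with values in $\M(\D)$.

\textit{Step 1: there are no invariants.} On an interior box, an invariant element of $\M$ is a constant two-form fixed by $\mathfrak{sl}_n$. It is zero because $n\ge3$.

On a boundary box take $m=n-1$ and $E=\sum y_i\partial_i-mx\partial_x$. A current independent of $y$ has the form
\begin{equation}\label{yindep}
\sum f_I\,dy^I+\sum g_J\wedge dy^J,\qquad f_I\in\mathcal C^0([0,r)),\quad g_J\in\mathcal C^1([0,r)).
\end{equation}
On $[0,r)$, the map $\dd$ is an isomorphism from test functions to test one-forms of integral zero. Hence $\dd:\mathcal C^0\to\mathcal C^1$ is onto and its kernel consists of the constants. So \eqref{yindep} is closed exactly when the $f_I$ are constant, and its second sum is always the differential of a current independent of $y$.

Let $\N\subset\M(U)$ be the submodule of currents supported on $\{x=0\}$. By the above, $\N_0$ is spanned by the $\delta_k\wedge dy_i$ with $k\ge1$, where $\delta_k(\psi)=\psi^{(k)}(0)$. We have
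\begin{equation}\label{eigen}
\Lie_E(\delta_k\wedge dy_i)=(mk+1)\,\delta_k\wedge dy_i .
\end{equation}
An invariant element of $\M(U)$ vanishes in the interior, so it lies in $\N_0$, and it is zero by \eqref{eigen}. Thus Lemma \ref{local} applies.

\textit{Step 2: interior boxes.} Choose $\beta\in\mathcal C^2(U)$ as in \eqref{poincare}, using all $n$ coordinates, and put $c'(u)=c_U(u)-\Lie_u\beta$. Then $c'$ commutes with the $\partial_i$, so it maps $\mathfrak{sl}_n$ to constant forms. By Whitehead's lemma we can add a constant form to $\beta$ so that $c'(\mathfrak{sl}_n)=0$.

Suppose that $c'$ vanishes on polynomial fields of degree less than $k$, where $k\ge2$. Then it maps the homogeneous divergence free fields of degree $k$ equivariantly to constant two-forms. These fields form an irreducible $\mathfrak{sl}_n$-module of dimension greater than $\binom n2$, so this map is zero. By induction and density, $c_U(u)=\Lie_u\beta$ for all $u$.

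It remains to see that $\beta$ is closed. Since $\Lie_u\dd\beta=\dd c_U(u)=0$, the current $\dd\beta$ is a constant three-form fixed by $\mathfrak{sl}_n$. It vanishes if $n>3$. If $n=3$, it equals $t\,\vol$, and for $u=v_\vartheta$ with $\vartheta$ supported in $U$ we get
\[
0=\Sigma(u,u)=-\langle\beta,\Lie_u\vartheta\rangle=-\langle\beta,\dd\ii_u\vartheta\rangle=t\int_U\vartheta\wedge\dd\vartheta.
\]
As $\vartheta$ is arbitrary, $t=0$.

\textit{Step 3: boundary boxes.} By Step 2, on the interior $U^\circ$ we have $c_U(u)=\Lie_u\beta^\circ$ with $\beta^\circ$ closed. Choose $\beta\in\mathcal C^2(U)$ as in \eqref{poincare}. Then $\dd\beta$ is closed and independent of $y$. By Step 1 we can change $\beta$ by a current independent of $y$ so that $\dd\beta$ is a constant form in the $dy_i$. On $U^\circ$ this form is the differential of $\beta-\beta^\circ$, which is independent of $y$, so each of its terms contains $dx$. Hence $\dd\beta=0$, and we may assume that $c_U(\partial_i)=0$.

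Now $c_U$ maps $\mathfrak{sl}_m$ into the closed currents \eqref{yindep}, which form a union of finite dimensional $\mathfrak{sl}_m$-modules. By Whitehead's lemma we may also assume that $c_U(\mathfrak{sl}_m)=0$. After these changes $\beta^\circ$ is closed and invariant under the $\partial_i$ and $\mathfrak{sl}_m$. Since $m\geq2$, it is a constant form in the $dy_i$, and so it extends to $U$. Subtracting its coboundary, we arrange that $c_U$ takes values in $\N$.

By \eqref{eigen} and Lemma \ref{weight}, we may assume that $c_U$ vanishes on polynomial fields of weight at most one. A field in $\X_\vol(U)$ is determined by its $y$-components, and the polynomial ones are spanned by
\[
X^{(a)}=x^aX-\frac{x^{a+1}}{a+1}(\dv X)\partial_x,\qquad X\in W_m,\quad a\ge0.
\]
The map $X\mapsto X^{(0)}$ is a homomorphism which sends fields of degree $d$ to fields of weight $d-1$. So the kernel of $c_U$ contains every $X^{(0)}$. It also contains $x^a\partial_1$, which has negative weight. Finally,
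\[
[x^a\partial_1,X^{(0)}]=Y^{(a)},\qquad Y=[\partial_1,X]+a(\dv X)\partial_1.
\]
Every $Y\in W_m$ occurs here: integrate in $y_1$ to find first $X^2,\dots,X^m$ and then $X^1$. By density, $c_U=0$.

\textit{Step 4: the global form.} Lemma \ref{local} gives a closed $\bar\beta\in\mathcal C^2(\D)$ with $c(u)=\Lie_u\bar\beta$. By Lefschetz duality, some smooth closed two-form $\beta$ agrees with $\bar\beta$ on closed test forms. Since $\dd$ has closed range, the open mapping and Hahn-Banach theorems give a continuous functional $\lambda$ with $\langle\bar\beta-\beta,\vartheta\rangle=\langle\lambda,\dd\vartheta\rangle$. For $v=v_\vartheta$ we obtain
\[
\Sigma(u,v)=-\langle\bar\beta,\ii_u\ii_v\vol\rangle=\Lambda_\beta(u,v)-\langle\lambda,\ii_{[u,v]}\vol\rangle.
\]
The fields $v_\vartheta$ are exactly those of zero flux. So the difference between the first and last expressions, for arbitrary $u,v$, is a skew form in the fluxes.
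\end{proof}

\paragraph{The levels of a cocycle.} Fix a maximal compact subgroup $K$ of $\widetilde\Or$. It is a deformation retract of $\widetilde\Or$, so it is simply connected and is a product of simple groups $K_j$. It is nontrivial exactly when $\fo$ contains $\mathfrak{su}(2)$. Let $\kappa_j$ be minus the Killing form of $\fk_j$. The \textit{circles of} $\D$ are $\D$ itself if $\D=S^1$, and the components of $\partial\D$, with the boundary orientation, if $n=2$. In all other cases there are none.

\begin{proposition}\label{levels}
Let $\Sigma$ be a two-cocycle on $\X_\vol\sd\F(\D,\fo)$. There are unique real numbers $t_{j,C}$, where $C$ runs over the circles of $\D$, such that the restriction of $\Sigma$ to $\F(\D,\fk)$ is cohomologous to
\[
\sum_{j,C}t_{j,C}\oint_C\kappa_j(\nu,\dd\zeta).
\]
\end{proposition}

\begin{proof}
Every continuous two-cocycle on $\F(\D,\fk)$ has the form
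\[
\sum_jT_j\big(\kappa_j(\nu,\dd\zeta)\big)+\lambda([\nu,\zeta]),
\]
where $\lambda$ is continuous and the $T_j$ are continuous functionals on $\Omega^1(\D)$ that vanish on exact forms (\cite{Ma2002}). For a unit vector $e\in\fk_j$ we have $T_j(f\dd g)=\Sigma(fe,ge)$, so the $T_j$ are unique. If $\partial\D\neq\emptyset$, apply the quoted result on the double of $\D$. The last formula shows that $T_j$ kills the forms vanishing on $\D$. Then $\lambda$ kills the functions vanishing on $\D$, because $[\fk,\fk]=\fk$, so both descend to $\D$.

Write $T=T_j$. The cocycle identity for $(u,fe,ge)$ gives $T(\Lie_u\omega)=0$ for all $u\in\X_\vol$ and $\omega\in\Omega^1(\D)$. For $n=1$ the claim is clear, since $T$ kills exact forms. For $n\ge2$ and $\omega$ supported in a box $U$, cutoffs allow us to take any $u\in\X_\vol(U)$. If $z$ is a coordinate and $y\neq z$ is a tangential coordinate, then
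\[
f\,dz=\Lie_{z\partial_y}(f\,dy)-\Lie_{\partial_y}(zf\,dy),
\]
so $T(f\,dz)=0$. This gives $T=0$ for $n\ge3$.

For $n=2$, only the forms $f\,dy$ on boundary boxes remain. On such a box, any compactly supported two-form $g\,\vol$ equals $\dd\omega$ with $\omega$ compactly supported. Taking $\ii_u\vol=\dd(xy)$, we get $0=T(\ii_u\dd\omega)=T(gx\,dy)$. So $T$ depends only on the pull back of a form to $\partial\D$. As it kills exact forms, it is a combination of the integrals over the boundary circles.
\end{proof}

We call the $t_{j,C}$ the \textit{levels} of $\Sigma$. For a cocycle on a larger Lie algebra they are defined by restriction.

\section{The Reduction Theorem for Complex Fluids}\label{fluids}

Let $G=G_1\sd\F(\D,\Or)$, where $G_1$ is $\Diff(\D)$ or $\Diff_\vol(\D)$. This is a regular Lie group modelled on a nuclear Fr\'echet space; see \cite{EbMa1970} and \cite{KrMi1997}. Both $G_0$ and $\widetilde G$ are second countable, hence smoothly paracompact (\cite{KrMi1997}, Theorem 16.10). Let $V$ be any smooth representation of $G$, and let $S=G\sd V$.

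\begin{theorem}\label{fluid}
Let $\Sigma$ be any two-cocycle on $\s$.
\begin{itemize}
\item[\bf i] The bracket $\{\,,\}_\Sigma$ is obtained by affine Lie-Poisson reduction of $(T^*\widetilde S,\Omega_{\rm can})$, with both hypotheses of Theorem \ref{GBR} satisfied, except in the following cases:
\begin{itemize}
\item[\rm(a)] $\D=S^1$ and some level is nonzero;
\item[\rm(b)] $n=2$ and $t_{j,C}\ne t_{j,C'}$ for some $j$ and some boundary circles $C,C'$.
\end{itemize}
In these cases $\Sigma$ is not of canonical origin. In particular, there is no exception when $n\ge3$.
\item[\bf ii] Exceptional cocycles exist if and only if $\fo$ contains $\mathfrak{su}(2)$ and $\D$ is a circle or a surface with disconnected boundary.
\item[\bf iii] Suppose that $G_1=\Diff(\D)$, that $\D$ is not an interval, and that $\Sigma$ is not exceptional. Then the bracket is obtained by affine reduction of $(T^*S,\Omega_{\rm can})$ itself. If $V^*$ has no nonzero $\g$-invariant element, then item {\bf ii} of Theorem \ref{GBR} holds on $S_0$.
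\item[\bf iv] Suppose that $G_1=\Diff(\D)$, and that $n\ge3$ or $\D$ is a closed surface. Then $\Sigma_0=\langle\mu_0,[\cdot,\cdot]\rangle$ for a unique $\mu_0\in\g^*$, and the affine action is given by \eqref{action} and \eqref{alpha} with $\alpha_0=-\mu_0$.
\end{itemize}
\end{theorem}

\begin{proof}
{\bf i} By Theorems \ref{main} and \ref{semidirect}, we have to decide when $\per_{\Sigma_0}$ vanishes on
\[
\pi_2(G)=\pi_2(G_1)\oplus\pi_2(\F(\D,\Or)).
\]

We claim that it always vanishes on the first summand. If $n\le2$, the identity component of $\Diff(\D)$ has the homotopy type of a point, a circle, a two-torus, or $SO(3)$; see \cite{Gr1973} for surfaces. The same holds for $\Diff_\vol(\D)$ by Moser's theorem, proved with boundary in \cite{Ba1974}. So $\pi_2(G_1)=0$. If $n\ge3$ and $G_1=\Diff(\D)$, the claim follows from Proposition \ref{compressible}.

If $n\ge3$ and $G_1=\Diff_\vol(\D)$, we use Proposition \ref{incompressible}. A skew form in the fluxes gives a sum of products of closed one-forms on $G_1$, which integrates to zero over spheres. A based sphere in $G_1$ is a map $F:S^2\times\D\to\D$ with $F(*,\cdot)=\mathrm{id}$. Since each $F(q,\cdot)$ preserves volume, the period of $\Lambda_\beta$ is $P\int_\D\vol$, where $P$ is the integral of $F^*\beta$ over any sphere $S^2\times\{z\}$. We conclude by an argument of \cite{Go1969}. Let $\varsigma$ be the generator of $H^2(S^2)$, so that $F^*[\beta]=[\beta]+P\varsigma$. If $k\geq1$ is minimal with $[\beta]^k=0$, then
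\[
0=F^*[\beta]^k=kP\,\varsigma\,[\beta]^{k-1}.
\]
Hence $P=0$, which proves the claim.

A based sphere in $\F(\D,\Or)$ is a map $\gamma:S^2\times\D\to\Or$ with $\gamma(*,\cdot)=e$. It lifts to $\widetilde\Or$ and can be deformed into $K$, so we assume that $\gamma$ takes values in $K$. Let $H_j$ be the bi-invariant three-form $\kappa_j([\cdot,\cdot],\cdot)$. On a loop group, the period of $\oint\kappa_j(\nu,\dd\zeta)$ is a fixed nonzero multiple of the integral of $H_j$ over the corresponding map on $S^2\times S^1$ (\cite{PrSe1986}, \S4.4). By Proposition \ref{levels}, up to this factor,
\[
\per_{\Sigma_0}(\gamma)=\sum_j\big\langle\gamma^*[H_j],[S^2]\times z_j\big\rangle,\qquad z_j:=\sum_Ct_{j,C}[C]\in H_1(\D;\R).
\]
This vanishes if all $z_j=0$. If some $z_j\ne0$, choose smooth maps $f:\D\to S^1$ with $f_*z_j\neq0$ and $\gamma_0:S^2\times S^1\to K_j$ with $\gamma_0(*,\cdot)=e$ and $\int\gamma_0^*H_j\ne0$. Then $\gamma_0\circ(\mathrm{id}\times f)$ has nonzero period. Finally, for a surface, the kernel of $H_1(\partial\D;\R)\to H_1(\D;\R)$ is spanned by $\sum_C[C]$. So some $z_j$ is nonzero exactly in cases (a) and (b).

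{\bf ii} The conditions are necessary by {\bf i}. Suppose that they hold. Fix a circle $C$ of $\D$ and let $B$ be the Killing form of $\fo$. The form $\oint_CB(\nu,\dd\zeta)$ is a cocycle on $\F(\D,\fo)$. It is invariant under $\X$, because these fields are tangent to $C$, so it extends by zero to a cocycle on $\s$. As $B$ is negative definite on $\fk$, the levels are nonzero on $C$, and they vanish on all other circles.

{\bf iii} By Proposition \ref{compressible} and the last assertion of Theorem \ref{main}, $\Sigma_0^R$ is exact on $G$. Now apply Theorem \ref{semidirect}. An invariant element of $\s^*$ is a pair of $\g$-invariant elements of $\g^*$ and $V^*$, so the second statement follows from Lemma \ref{flux}.

{\bf iv} This follows from Proposition \ref{compressible} and Theorem \ref{semidirect}, since $\dd\langle\mu_0,\theta\rangle=\Sigma_0^R$.
\end{proof}

\begin{remark}
In fluid mechanics one usually replaces $\s^*$ by its subspace of smooth fields. In case {\bf iv}, let $\D$ be closed and let $V$ consist of tensor fields. If $\Sigma(\xi,\cdot)$ is smooth for every $\xi\in\s$, then $\mu_0$ is smooth, because its partial derivatives are.  The action defined by \eqref{alpha} then preserves the smooth cotangent bundle.
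\end{remark}

\section{Applications}\label{applications}

We close with the models of \cite{GBRa2008} and some of their relatives. The Hall models use a product of two groups $G$. Periods can be computed on each factor separately, so in dimension three all their cocycles are of canonical origin too.

\subsection{Yang-Mills Magnetohydrodynamics}

Let $\D$ be closed, $n\ge2$, and $G_1=\Diff(\D)$. Let $\fo$ be compact and simple, with invariant inner product $\kappa$. The advected quantities are two densities and a gauge potential, so
\[
V=\F(\D)\oplus\F(\D)\oplus\Omega^{n-1}(\D,\fo).
\]
The bracket of \cite{HoKu1988} has $\ell(u,\nu)=(0,0,\dd\nu)$. We show that it is essentially the only possible one, except on a surface. There the form of \cite{AtBo1983} gives one more.

\begin{theorem}\label{YM}
Modulo coboundaries, the cocycles on $\s$ are given by $\Sigma_0=0$ and
\[
\ell(u,\nu)=t\,(0,0,\dd\nu),\qquad b(w,w')=t'\int_\D\kappa(w\wedge w'),
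\]
where $t,t'\in\R$ are unique, $w,w'\in\Omega^{n-1}(\D,\fo)$, and $b$ is present only for $n=2$.
\end{theorem}

\begin{proof}
Proposition \ref{compressible} disposes of $\Sigma_0$. Its proof also shows that the two density components of $\ell$ are coboundaries, since for $m=2$ the field $E$ acts as multiplication by $2$ on densities independent of $y_1,y_2$.

Let $c$ be the third component of $\ell$. Take $m=n$ and $E=\sum y_i\partial_i$. Constant one-forms have weight one, so Lemmas \ref{local} and \ref{weight} apply. We may thus assume that $c_U$ vanishes on the $\partial_i$ and on $\mathfrak{gl}_n\oplus\fo$. On elements of weight one it is then a $(\mathfrak{gl}_n\oplus\fo)$-map into $(\R^n)^*\otimes\fo$. It kills the quadratic vector fields, on which $\fo$ acts trivially. By Schur's lemma it equals $t_U\dd\nu$ on linear $\nu$. The elements of weight at most one generate the polynomial fields, so $c_U=t_U\dd\nu$. The cocycle $\dd\nu$ is not a coboundary on any box, since a primitive would be killed by the $\partial_i$ and by $E$, and hence be zero. So $t_U=t$ is independent of $U$, and $c-t\,\dd\nu$ is a coboundary by Lemma \ref{local}.

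Regard $b$ as an equivariant map $V\to V^*$. If $v$ vanishes on a box, then $b(v)$ is invariant there, hence zero. So $b$ restricts to boxes. The functions $1$ and $y_1$ are $\fo$-invariant of weights $0$ and $1$. Their images are therefore polynomial densities of these weights, and vanish because $n\ge2$. The function $y_1$ generates all polynomials under $\g(U)$. So $b$ vanishes on functions and, being skew, involves only the third summand of $V$. Under the gauge action, the polynomial part of that summand is generated by the constant forms. These have weight $n-1$, and $b$ sends them to constant one-forms, which have weight one. Thus $b=0$ if $n>2$. If $n=2$, Schur's lemma gives the stated formula on each box, and the constants agree on overlaps. Conversely, this formula defines an invariant skew form.
\end{proof}

For $t'\neq0$ the bracket lies outside the semidirect product theory of \cite{GBRa2008}. By \eqref{alpha}, it is obtained from the same canonical phase space. On $S_0$ it suffices to add $-\frac{t'}2\int_\D\kappa(w\wedge\dot w)$ to their one-form.

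\subsection{Superfluids}

Let $\Or=S^1$. Suppose that the advected quantities include a real phase, that is, a scalar field for which $\ell(u,\nu)=\nu$. The corresponding summand of $V$ consists of densities $w$. The constant gauge transformations form a circle in $S$ that fixes $w$. By \eqref{split}, the integral of $\ii_{w^L}\Sigma^R$ over this circle is $2\pi\int_\D w$. So \eqref{sigma} has no solution on $S$. Nor is $\ell$ the derivative of a group cocycle, which would restrict to a nontrivial homomorphism from this circle to a vector space. Nevertheless, \eqref{alpha} produces the bracket by reduction of the canonical $T^*S$.

\subsection{Incompressible Charged Fluids}

An incompressible charged fluid on the flat torus $T^3$, in a uniform external magnetic field $\beta=dy_1\wedge dy_2$, has the cocycle $\Lambda_\beta$. The form $\Lambda_\beta^R$ restricts to an area form on the torus of translations in $y_1,y_2$. Hence no affine action \eqref{action} on $T^*\Diff_\vol(T^3)$ gives this bracket, while one on the universal cover does. The covering group in item {\bf i} of Theorem \ref{fluid} is therefore needed for incompressible flow.

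\end{document}
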